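\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\CE}{CE}
\newcommand{\dA}{\dim_{\mathrm A}}
\newcommand{\dCA}{\dim_{\mathrm{CA}}}
\newcommand{\J}{\mathcal J}
\newcommand{\Jp}{\mathcal J_{\mathrm{pow}}}
\newcommand{\eps}{\varepsilon}

\title{Conformal Assouad dimension and combinatorial modulus via products of Lipschitz weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Murugan proved that the conformal Assouad dimension of a compact doubling metric space is the critical exponent of its combinatorial modulus, and that power quasisymmetries suffice to compute it. We give a short, self-contained proof. The required metric is obtained by multiplying Lipschitz functions on the space, one for each scale. The argument uses no hyperbolic filling, no recursive correction of weights and no measure.
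\end{abstract}

\section{Introduction}

The \emph{Assouad dimension} $\dA(X,d)$ of a metric space is the infimum of the exponents $\beta>0$ for which there is a constant $C$ such that, whenever $0<r<R$, every ball of radius $R$ can be covered by at most $C(R/r)^\beta$ balls of radius $r$. Spaces of finite Assouad dimension are called \emph{doubling}. Balls $B(x,r)$ are open, and a set is \emph{$r$-separated} if its distinct points are at distance at least $r$. A ball of radius $r/2$ contains at most one point of such a set. So for each $q>\dA(X,d)$ there is a constant $C$ with
\begin{equation}\label{e:packing}
\#\bigl(E\cap B(x,R)\bigr)\le C(R/r)^q
\quad\text{for all $x\in X$, $0<r\le R$ and $r$-separated $E$.}
\end{equation}

We are interested in how far this dimension can be lowered by the following changes of metric.

\begin{definition}[Conformal gauge]
The \emph{conformal gauge} $\J(X,d)$ consists of the metrics $\theta$ on $X$ for which some homeomorphism $\eta:[0,\infty)\to[0,\infty)$ satisfies
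\begin{equation}\label{e:qs}
\frac{\theta(x,y)}{\theta(x,z)}\le\eta\left(\frac{d(x,y)}{d(x,z)}\right)
\quad\text{for all $x,y,z\in X$ with $x\ne z$.}
\end{equation}
We write $\theta\in\Jp(X,d)$ if one can take $\eta(t)=C\max\{t^\alpha,t^{1/\alpha}\}$ with $C,\alpha\ge1$. (Exchanging $y$ and $z$ shows that both relations are symmetric in $d$ and $\theta$.) The \emph{conformal Assouad dimension} is
\[
\dCA(X,d)=\inf\{\dA(X,\theta):\theta\in\J(X,d)\}.
\]
\end{definition}

To define the critical exponent, let $(X,d)$ be compact and fix $a,\lambda,L>1$. For each $k\ge0$ fix a maximal $a^{-k}$-separated set $X_k\subset X$. These sets need not be nested. Let $G_k$ be the graph on $X_k$ in which distinct $w,w'$ are adjacent when $B(w,\lambda a^{-k})$ meets $B(w',\lambda a^{-k})$. For $v\in X_n$, let $\Gamma_{k,L}(v,n)$ be the family of paths in $G_{n+k}$ that start in $B(v,a^{-n})$ and end outside $B(v,La^{-n})$. A function $\rho:X_{n+k}\to[0,\infty)$ is \emph{admissible} for this family if its sum along each of these paths is at least $1$. We take paths to have distinct vertices, which does not affect admissibility because loops can be erased. For $p>0$ put
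\[
\Mod_p\Gamma_{k,L}(v,n)=\inf_{\rho\text{ admissible}}\ \sum_{w\in X_{n+k}}\rho(w)^p,
\qquad
M_{p,k}(L)=\sup_{n\ge0,\ v\in X_n}\Mod_p\Gamma_{k,L}(v,n).
\]
The \emph{critical exponent} is
\[
\CE(X,d)=\inf\Bigl\{p>0:\liminf_{k\to\infty}M_{p,k}(L)=0\Bigr\}.
\]

The purpose of this note is to give a new proof of the following theorem.

\begin{theorem}[{Murugan \cite[Theorem 1.2]{Mur}}]\label{t:main}
Let $(X,d)$ be a compact doubling metric space. For every choice of $a,\lambda,L$ and $(X_k)_{k\ge0}$,
\[
\dCA(X,d)=\CE(X,d)=\inf\{\dA(X,\theta):\theta\in\Jp(X,d)\}.
\]
In particular, $\CE(X,d)$ does not depend on these choices.
\end{theorem}

The link between conformal Assouad dimension and modulus is due to Keith and Laakso \cite{KL}. For uniformly perfect spaces, Carrasco Piaggio \cite[Theorem 1.3]{Car} identified $\CE(X,d)$ with the Ahlfors regular conformal dimension, as did Keith and Kleiner in unpublished work. Other accounts of that result have been given by Kigami \cite{Kig}, and by Esmayli, Schardine and Shanmugalingam \cite{ESS} building on \cite{Sha}. Nekrashevych \cite{Nek} proves a version for limit spaces of contracting self-similar groups. Murugan removed the assumption of uniform perfectness.

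The difficult half of the theorem is to construct a metric from admissible functions of small mass. In \cite{Car,Mur,ESS} these functions are turned into weights on a hyperbolic filling, and each vertex receives the product of the weights of its ancestors. Three tasks then remain.
\begin{enumerate}[(i)]
\item Neighboring vertices have different ancestors, so their products need not be comparable. The weights are corrected level by level \cite[Lemma 2.13]{Car}.
\item The new metric must not collapse. This is shown by modifying paths in the filling one level at a time \cite[Lemmas 2.10--2.12]{Car}.
\item The dimension must be estimated, which is done by constructing a measure. In \cite[\S3.4]{Mur} this requires a variant of the mass redistribution of Vol'berg and Konyagin \cite{VK}.
\end{enumerate}
The filling and steps (i) and (ii) also appear in recent work on Hausdorff dimension by Miller and Tian \cite{MiT} and by Qiu and Wang \cite{QW}.

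\subsection{Outline of the work}

We turn the admissible functions at each scale into one Lipschitz function $g_n$ on $X$, and we multiply these functions \emph{at the same point}:
\[
\pi_n(x)=g_0(x)g_1(x)\cdots g_{n-1}(x).
\]
The Lipschitz constants of the functions $\log g_j$ form a geometric series, so $\pi_n$ is automatically almost constant at the $n$-th scale. This is the familiar mechanism behind lacunary Riesz products, and it removes (i). With no filling, (ii) becomes an induction on the number of steps in a chain of points (Lemma \ref{l:chain}). For (iii) we count covering balls directly (Lemma \ref{l:cover}).

Section \ref{s:metric} constructs the metric from the functions $g_n$. Section \ref{s:modulus} obtains these functions from the modulus and proves the converse bound, again without a measure. The parameters $a,\lambda,L$ are arbitrary throughout, so the separate proof in \cite[\S4]{Mur} that $\CE(X,d)$ is well defined is not needed. The proof relies on no outside results.

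Several ingredients come from earlier work. The scheme of multiplying weights with small $p$-th power sums, bounding them below by a small constant, and measuring length with their local minima is that of \cite{Car}. So is the idea of cutting a path at its successive exits from balls. Defining a metric by chains goes back to Frink \cite{Fri}, and is done in this setting in \cite{Mur,QW}. The test function in Proposition \ref{p:converse} is a variant of the ratio of diameters used in \cite{Car} and \cite[\S3]{ESS}.

\section{Construction of the metric}\label{s:metric}

In this section $(X,d)$ is a bounded metric space with at least two points. Balls and diameters refer to $d$ unless another metric is indicated.

\subsection{Lipschitz weights}

Fix $p>0$, $\delta\in(0,\frac16]$ and $b\in(0,\frac12]$.

\begin{definition}\label{d:weight}
A \emph{$(p,\delta,b)$-weight at scale $r>0$} is a function $g:X\to[b,\frac12]$ with the following properties.
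\begin{enumerate}
\item[(W1)] $|g(x)-g(y)|\le d(x,y)/(\delta r)$ for all $x,y\in X$.
\item[(W2)] If $y_0,\dots,y_M\in X$ satisfy $d(y_j,y_{j+1})\le2\delta r$ for $0\le j<M$ and $d(y_0,y_M)\ge r/2$, then
\[
\sum_{j=0}^M\ \inf_{B(y_j,2\delta r)}g\ge1.
\]
\item[(W3)] Every nonempty set of diameter at most $r$ is a finite union of nonempty sets $A_i$ of diameter at most $\delta r$ such that $\sum_i(\sup_{A_i}g)^p\le1$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{t:metric}
Let $r_n=\delta^n\diam X$. Suppose that for every $n\ge0$ there is a $(p,\delta,b)$-weight $g_n$ at scale $r_n$. Then some $\theta\in\Jp(X,d)$ satisfies $\dA(X,\theta)\le p$.
\end{theorem}

We assume the hypothesis of this theorem for the rest of the section.

\subsection{Construction of the metric using weights}

Let $\pi_0=1$ and $\pi_{n+1}=\pi_ng_n$, so that
\begin{equation}\label{e:vertical}
b\,\pi_n\le\pi_{n+1}\le\tfrac12\pi_n.
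\end{equation}
By (W1) and the bound $g_j\ge b$, the function $\log g_j$ is $(br_{j+1})^{-1}$-Lipschitz. Hence $\log\pi_n$ is Lipschitz with constant $\sum_{j<n}(br_{j+1})^{-1}\le2(br_n)^{-1}$. With $K=e^{4/b}$ we obtain
\begin{equation}\label{e:harnack}
\pi_n(y)\le K\pi_n(x)\quad\text{whenever }d(x,y)\le2r_n.
\end{equation}

For $x\ne y$, let $n(x,y)$ be the integer $n\ge0$ with $r_{n+1}<d(x,y)\le r_n$. Define the \emph{cost} of the step from $x$ to $y$ by
\[
c(x,y)=\max\{\pi_{n(x,y)}(x),\ \pi_{n(x,y)}(y)\},\qquad c(x,x)=0.
\]
The cost of a chain $x_0,\dots,x_N$ of points of $X$ is $\sum_{i<N}c(x_i,x_{i+1})$. Let $\theta(x,y)$ be the infimum of the costs of all chains from $x$ to $y$. Then $\theta$ is symmetric, satisfies the triangle inequality, and is at most $c$. We bound it from below in terms of
\[
\pi_n^*(x)=\inf_{B(x,2r_n)}\pi_n.
\]

\begin{lemma}\label{l:chain}
For every $n\ge0$, every chain $x_0,\dots,x_N$ with $d(x_0,x_N)>r_n$ has cost at least $\pi_n^*(x_0)$.
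\end{lemma}

\begin{proof}
We use induction on $N$, for all $n$ at once. By discarding the end of the chain, we may assume that $d(x_0,x_i)\le r_n$ for all $i<N$.

Suppose first that $d(x_i,x_{i+1})>r_{n+1}$ for some $i<N$, as is always the case when $N=1$. Then $n(x_i,x_{i+1})\le n$, so $c(x_i,x_{i+1})\ge\pi_n(x_i)\ge\pi_n^*(x_0)$ and we are done.

Now suppose that all steps have length at most $r_{n+1}$. Put $i_0=0$, and let $i_{j+1}$ be the first index $i>i_j$ with $d(x_{i_j},x_i)>r_{n+1}$, as long as there is one. This gives indices $i_0<\dots<i_M$ with $M\ge1$. The points $y_j=x_{i_j}$ satisfy
\[
r_{n+1}<d(y_j,y_{j+1})\le2r_{n+1}\quad(0\le j<M),\qquad d(y_M,x_N)\le r_{n+1}.
\]
Therefore $d(y_0,y_{M-1})>r_n-3r_{n+1}\ge r_n/2$, and (W2) applies to $g_n$ and $y_0,\dots,y_{M-1}$. It also follows that $M\ge2$, so each piece $x_{i_j},\dots,x_{i_{j+1}}$ has fewer than $N$ steps. By the induction hypothesis, this piece costs at least $\pi_{n+1}^*(y_j)$.

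For $j<M$ we have $d(x_0,y_j)\le r_n$, so $B(y_j,2r_{n+1})\subset B(x_0,2r_n)$. Since $\pi_{n+1}=\pi_ng_n$, the whole chain costs at least
\[
\sum_{j=0}^{M-1}\pi_{n+1}^*(y_j)
\ \ge\ \pi_n^*(x_0)\sum_{j=0}^{M-1}\ \inf_{B(y_j,2r_{n+1})}g_n
\ \ge\ \pi_n^*(x_0).\qedhere
\]
\end{proof}

\begin{proposition}\label{p:qs}
With $C_1=K/b$, we have
\begin{equation}\label{e:compare}
C_1^{-1}\pi_{n(x,y)}(x)\le\theta(x,y)\le C_1\pi_{n(x,y)}(x)\quad\text{for all }x\ne y.
\end{equation}
Consequently $\theta$ is a metric, and $\theta\in\Jp(X,d)$.
\end{proposition}

\begin{proof}
Let $n=n(x,y)$. By \eqref{e:harnack}, $\theta(x,y)\le c(x,y)\le K\pi_n(x)$. Since $d(x,y)>r_{n+1}$, Lemma \ref{l:chain}, \eqref{e:harnack} and \eqref{e:vertical} give
\[
\theta(x,y)\ge\pi_{n+1}^*(x)\ge K^{-1}\pi_{n+1}(x)\ge bK^{-1}\pi_n(x).
\]
This proves \eqref{e:compare}, so $\theta$ is a metric.

Choose $\alpha\ge1$ so large that $\delta^\alpha\le b$ and $\delta^{1/\alpha}\ge\frac12$. Given $y,z\ne x$, let $m=n(x,y)$, $n=n(x,z)$ and $u=\delta^{m-n}$. By \eqref{e:vertical}, the ratio $\pi_m(x)/\pi_n(x)$ is at most $2^{n-m}\le u^{1/\alpha}$ if $m\ge n$, and at most $b^{m-n}\le u^\alpha$ if $m<n$. Also $t=d(x,y)/d(x,z)$ satisfies $t>r_{m+1}/r_n=\delta u$. Thus \eqref{e:compare} yields
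\[
\frac{\theta(x,y)}{\theta(x,z)}\le C_1^2\max\{u^\alpha,u^{1/\alpha}\}\le C_1^2\delta^{-\alpha}\max\{t^\alpha,t^{1/\alpha}\}.\qedhere
\]
\end{proof}

\subsection{Upper bound on the Assouad dimension}

\begin{lemma}\label{l:cover}
Let $\eps>0$, $T\ge b\eps$ and $n\ge0$. Let $A\subset X$ be a nonempty set with $\diam A\le r_n$ on which $\pi_n\le T$. Then $A$ can be covered by at most $(T/(b\eps))^p$ $\theta$-balls of radius $\eps$.
\end{lemma}

\begin{proof}
We use induction on the least integer $j\ge0$ with $T<2^j\eps$. Suppose that $T<\eps$. Distinct $y,z\in A$ have $n(y,z)\ge n$, so $\theta(y,z)\le c(y,z)\le T<\eps$. Hence one ball covers $A$, and $1\le(T/(b\eps))^p$.

If $T\ge\eps$, write $A=\bigcup_iA_i$ as in (W3) for $g_n$, and let $T_i=T\sup_{A_i}g_n$. Then $\diam A_i\le r_{n+1}$, $\pi_{n+1}\le T_i$ on $A_i$, and $b\eps\le T_i\le T/2$. The induction hypothesis applies to each $A_i$, so the number of balls needed for $A$ is at most
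\[
\sum_i\left(\frac{T_i}{b\eps}\right)^p=\left(\frac{T}{b\eps}\right)^p\sum_i\Bigl(\sup_{A_i}g_n\Bigr)^p\le\left(\frac{T}{b\eps}\right)^p.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:metric}]
By Proposition \ref{p:qs}, only the dimension bound remains. Let $0<\eps<R$, and let $A$ be a $\theta$-ball of radius $R$. We may assume that $A$ has more than one point. Choose $n$ with $r_{n+1}<\diam A\le r_n$, and then $y,z\in A$ with $n(y,z)=n$. By \eqref{e:compare}, $\pi_n(y)\le C_1\theta(y,z)\le2C_1R$. By \eqref{e:harnack}, $\pi_n\le2KC_1R$ on $A$. Lemma \ref{l:cover} now covers $A$ by at most $(2KC_1/b)^p(R/\eps)^p$ $\theta$-balls of radius $\eps$.
\end{proof}

\section{Combinatorial modulus and the critical exponent}\label{s:modulus}

In this section $(X,d)$ is compact and doubling, with at least two points. Each $X_k$ is finite, and by maximality every point of $X$ is at distance less than $a^{-k}$ from $X_k$. Adjacent vertices of $G_{n+k}$ are at distance less than $2\lambda a^{-n-k}$. Stopping a path at its first vertex outside $B(v,La^{-n})$ therefore shows the following.
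\begin{equation}\label{e:local}
\begin{minipage}{0.85\textwidth}
If $2\lambda a^{-k}\le1$, then every path in $\Gamma_{k,L}(v,n)$ has an initial segment that belongs to $\Gamma_{k,L}(v,n)$ and lies in $B(v,(L+1)a^{-n})$.
\end{minipage}
\end{equation}

\subsection{Construction of weights from admissible functions}

\begin{proposition}\label{p:weights}
Let $p>0$ and suppose that $\liminf_{k\to\infty}M_{p,k}(L)=0$. Then there are $\delta\in(0,\frac16]$ and $b\in(0,\frac12]$ such that a $(p,\delta,b)$-weight exists at every scale $r\in(0,\diam X]$.
\end{proposition}

\begin{proof}
By \eqref{e:packing}, for each $h\ge1$ there is a number $\nu(h)\ge1$ such that, for all $s>0$, a ball of radius $hs$ contains at most $\nu(h)$ points of any $s$-separated set. Put
\[
\kappa=\min\Bigl\{\frac1{2L+4},\frac1{\diam X}\Bigr\},\qquad\sigma=\min\{1,\lambda-1\},
\]
\[
N_1=\nu(16a/\sigma),\qquad N_2=\nu(L+3+a/\kappa),\qquad\eps=\frac{6^{-p}}{2N_1N_2}.
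\]
Next choose $k$ with $2\lambda a^{-k}\le1$ and $M_{p,k}(L)<\eps$. Finally put
\[
\delta=\tfrac12\sigma\kappa a^{-k-1},\qquad N_3=\nu(4/\delta),\qquad b=\tfrac12(2N_3)^{-1/p}.
\]
Then $\delta\le\frac16$ and $b\le\frac12$.

Let $0<r\le\diam X$. Since $\kappa r\le1$, there is $n\ge0$ with $a^{-n}\le\kappa r<a^{-n+1}$. The numbers $t=a^{-n}$ and $s=a^{-n-k}$ satisfy
\begin{equation}\label{e:scales}
(2L+4)t\le r\le\frac a\kappa\,t,\qquad 2\delta r\le\sigma s\le2a\delta r,\qquad 2s\le t.
\end{equation}
For each $v\in X_n$ choose $\rho_v$ admissible for $\Gamma_{k,L}(v,n)$ with $\sum_w\rho_v(w)^p<\eps$. In particular $\rho_v\le1$. By \eqref{e:local}, we may assume that $\rho_v$ vanishes outside $B(v,(L+1)t)$. Define
\begin{equation}\label{e:g}
g(x)=\max\left\{b,\ \max_{v\in X_n,\ w\in X_{n+k}}\rho_v(w)\Bigl(3-\frac{d(x,w)}s\Bigr)\right\}.
\end{equation}

\smallskip\noindent\emph{Proof of (W1).} The function $g$ is a maximum of $s^{-1}$-Lipschitz functions, and $s\ge\delta r$.

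\smallskip\noindent\emph{Proof of (W2).} Given $y_0,\dots,y_M$ as in (W2), choose $w_j\in X_{n+k}$ with $d(y_j,w_j)<s$, and $v\in X_n$ with $d(v,w_0)<t$. For $j<M$ we have $d(y_j,w_{j+1})<2\delta r+s\le\lambda s$. So $y_j$ lies in both $B(w_j,\lambda s)$ and $B(w_{j+1},\lambda s)$, and $w_j,w_{j+1}$ are equal or adjacent. Moreover,
\[
d(v,w_M)>r/2-2s-t\ge Lt.
\]
Thus $w_0,\dots,w_M$ contains a path of $\Gamma_{k,L}(v,n)$, and $\sum_j\rho_v(w_j)\ge1$. Every $x\in B(y_j,2\delta r)$ has $d(x,w_j)<2s$, so $g(x)\ge\rho_v(w_j)$. This gives (W2).

\smallskip\noindent\emph{Proof of (W3).} Let $A\neq\emptyset$ have diameter at most $r$, and let $Z$ be a maximal $(\delta r/2)$-separated subset of $A$. Then $\#Z\le N_3$. The sets $A_z=A\cap B(z,\delta r/2)$, $z\in Z$, are nonempty, have diameter at most $\delta r$, and cover $A$. For $x\in A_z$, the term of \eqref{e:g} indexed by $(v,w)$ is at most $3\rho_v(w)$, and it can be positive only if $d(z,w)<4s$. Hence
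\begin{equation}\label{e:sup}
\Bigl(\sup_{A_z}g\Bigr)^p\le b^p+3^p\sum_{v\in X_n}\ \sum_{w\in X_{n+k}\cap B(z,4s)}\rho_v(w)^p.
\end{equation}
We sum over $z\in Z$. By \eqref{e:scales}, $4s\le(16a/\sigma)(\delta r/2)$, so each $w$ occurs for at most $N_1$ points $z$. A point $v$ contributes only if its distance from $A$ is less than $4s+(L+1)t\le(L+3)t$. All such $v$ lie in one ball of radius $(L+3+a/\kappa)t$, so there are at most $N_2$ of them. Therefore
\[
\sum_{z\in Z}\Bigl(\sup_{A_z}g\Bigr)^p\le N_3b^p+3^pN_1N_2\eps=2^{-p}.
\]
This proves (W3). Taking $A$ to be a single point shows also that $g\le\frac12$.
\end{proof}

\subsection{Upper bound on the critical exponent}

\begin{proposition}\label{p:converse}
If $p>\dCA(X,d)$, then $\lim_{k\to\infty}M_{p,k}(L)=0$.
\end{proposition}

\begin{proof}
Choose $\theta\in\J(X,d)$ and $q$ with $\dA(X,\theta)<q<p$. Let $\eta$ be as in \eqref{e:qs}, and note that $\eta(1)\ge1$. Put
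\[
H=2\eta\Bigl(\frac{2L+2}{L-1}\Bigr),\qquad\tau_k=\eta\Bigl(\frac{4\lambda a^{-k}}{L-1}\Bigr).
\]
Then $\tau_k\to0$. Let $k$ be so large that $2\lambda a^{-k}\le1$ and $\tau_k\le1$. Fix $n\ge0$ and $v\in X_n$. An empty family has modulus zero, so assume that $\Gamma=\Gamma_{k,L}(v,n)$ is nonempty. Write $t=a^{-n}$, $s=a^{-n-k}$, $U=B(v,(L+1)t)$ and $D=\diam_\theta U$.

By \eqref{e:local}, $\Gamma$ contains a path $w_0,\dots,w_N$ in $U$. Any such path has $d(w_0,w_N)>(L-1)t$, while $d(w_0,x)<(2L+2)t$ for $x\in U$. So \eqref{e:qs} gives
\begin{equation}\label{e:D}
0<D\le H\,\theta(w_0,w_N).
\end{equation}
If $w\in X_{n+k}\cap U$ has a neighbor in $G_{n+k}$, choose a neighbor $w'$ that maximizes $\theta(w,w')$, and put $\rho(w)=\theta(w,w')/D$. Put $\rho=0$ at all other vertices. By the triangle inequality, \eqref{e:D} and \eqref{e:local}, the function $H\rho$ is admissible for $\Gamma$.

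We claim that $\rho\le\tau_k$. Let $\rho(w)>0$. One endpoint $z\in U$ of the path above satisfies $d(w,z)>(L-1)t/2$, and $d(w,w')<2\lambda s$. Hence $\rho(w)\le\theta(w,w')/\theta(w,z)\le\tau_k$.

Next let $0<\tau\le1$, $\rho(w)>\tau$ and $u\in X_{n+k}\setminus\{w\}$. Then $d(w,w')<2\lambda s\le2\lambda\,d(w,u)$, so
\[
\tau D<\theta(w,w')\le\eta(2\lambda)\,\theta(w,u).
\]
Thus, in the metric $\theta$, the set $\{\rho>\tau\}$ is $\tau D/\eta(2\lambda)$-separated and lies in a ball of radius $2D$. By \eqref{e:packing} for $(X,\theta)$, it has at most $C\tau^{-q}$ points, where $C$ does not depend on $\tau,k,n,v$. It follows that
\[
\Mod_p\Gamma\le H^p\sum_w\rho(w)^p
=H^p\int_0^{\tau_k}p\tau^{p-1}\,\#\{\rho>\tau\}\,d\tau
\le\frac{CH^pp}{p-q}\,\tau_k^{\,p-q}.
\]
This bound is uniform in $n$ and $v$, and tends to $0$ as $k\to\infty$.
\end{proof}

\subsection{Proof of Theorem \ref{t:main}}

If $X$ is a single point, all three quantities are zero. Otherwise,
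\[
\dCA(X,d)\le\inf\{\dA(X,\theta):\theta\in\Jp(X,d)\}\le\CE(X,d)\le\dCA(X,d).
\]
The first inequality holds because $\Jp(X,d)\subset\J(X,d)$. The second follows from Proposition \ref{p:weights} and Theorem \ref{t:metric}, applied to each $p>0$ with $\liminf_kM_{p,k}(L)=0$. The third is Proposition \ref{p:converse}. \qed

\begin{remark}
For a compact, doubling and uniformly perfect space, the Ahlfors regular conformal dimension equals $\dCA(X,d)$ \cite[Proposition 2.2.6]{MT}. With this fact, the argument above also gives the theorem of Carrasco Piaggio and Keith--Kleiner.
\end{remark}

\end{document}
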